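\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newcommand{\ve}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb S}
\def\2{\mathbb Z_2}
\def\qed{\hfill$\Box$}

\title{Local chromatic number of quadrangulations of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An odd quadrangulation of a closed $2d$-dimensional manifold has chromatic
number at least $2d+2$ and local chromatic number at least $d+2$. By a theorem
of Simonyi, Tardos and Vre\'cica, the second bound is never attained on the
projective space. Mohar, Simonyi and Tardos discovered that on non-orientable
surfaces it is attained exactly from genus five on.

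We find the corresponding threshold in every even dimension. The projective
space $\RP^{2d}$ with $g$ handles $\Sp^d\times\Sp^d$ has an odd
quadrangulation of local chromatic number $d+2$ if and only if $g\ge d+1$. If
only $2d+3$ colors may be used, which is the least possible number, then the
threshold is $\binom{2d+1}{d}$.

The lower bound is a case of a sharp inequality on Betti numbers that applies
to all graphs, and $d+1$ handles suffice on every manifold that has an odd
quadrangulation when $d\ge2$. Both directions come from the geometry of
isotropic subspaces. As a consequence we determine how many handles a sphere
can carry before the Borsuk--Ulam theorem for maps into complexes of half its
dimension fails.
\end{abstract}

\section{Introduction}

The notions in the title are defined as follows. All our {\em manifolds} are
smooth, closed and connected, unless a boundary is mentioned. Following Kaiser
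and Stehl\'\i k \cite{KS}, a {\em quadrangulation} of an $n$-manifold $M$ is a
spanning subgraph $G$ of the $1$-skeleton of a triangulation of $M$ with the
following property: the edges of $G$ in any $n$-simplex form a complete
bipartite graph on its vertices, with both sides non-empty. For $n=2$ one
obtains the usual quadrangulations of surfaces, the remaining edges of the
triangulation being diagonals of the faces.

Every triangle contains an even number of edges of $G$. So $E(G)$ is a cocycle,
and its class $w\in H^1(M;\2)$ records the parities of the cycles of $G$. We
call $G$ {\em odd\/} if $w^n\ne0$. On a surface this agrees with the
definition in \cite{MST}. Indeed, the edges counted there form a cycle dual to
the Stiefel--Whitney class $w_1$, and $ww_1=w^2$.

An odd quadrangulation of an $n$-manifold has chromatic number at least $n+2$.
This is due to Youngs \cite{Y} for the projective plane, and to Archdeacon et
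al.\ \cite{AHNNO} and Mohar and Seymour \cite{MS} for the other surfaces; see
also \cite{AS}. The proof given in \cite{KS} for projective spaces works in
general.

A proper coloring of a graph is a {\em local $k$-coloring} if at most $k-1$
colors occur among the neighbors of each vertex. The total number of colors is
not restricted. The least such $k$ is the {\em local chromatic number}
$\psi(G)$ of Erd\H os et al.\ \cite{EFHKRS}. Simonyi and Tardos \cite{ST}
started the study of what the topological lower bounds on the chromatic number
imply for $\psi$. Their methods, and those of \cite{STV}, show that the least
local chromatic number of an odd quadrangulation of a given manifold is $d+2$
in dimension $2d-1$, and is $d+2$ or $d+3$ in dimension $2d$ (see Remark~1).
Thus the problem lies in the even dimensions. Two cases of it are known. The
first follows from a theorem of Simonyi, Tardos and Vre\'cica together with
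\cite{KS}.

\begin{thm}[\cite{STV}]\label{stv}
Every odd quadrangulation $G$ of\/ $\RP^{2d}$ has $\psi(G)\ge d+3$.
\end{thm}

The second is due to Mohar, Simonyi and Tardos. It shows that the answer
depends on the manifold.

\begin{thm}[\cite{MST}]\label{mst}
The non-orientable surface of genus $k$ has a locally $3$-colorable odd
quadrangulation if and only if $k\ge5$. It has one with a local $3$-coloring in
five colors if and only if $k\ge7$.
\end{thm}

In \cite{MST} the bound $k\ge5$ is obtained by discharging in a minimal
counterexample, and the examples are given by listing their faces. Neither
argument indicates what should happen in higher dimensions. We determine both
thresholds for all $d$. Let $M_{d,g}$ be the connected sum of $\RP^{2d}$ with
$g$ copies of $\Sp^d\times\Sp^d$. So $M_{1,g}$ is the non-orientable surface of
genus $2g+1$. Our main result is the following.

\begin{thm}\label{main}
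Let $d\ge1$.
\begin{description}
\item[(i)] If $g\le d$, then every odd quadrangulation $G$ of $M_{d,g}$ has
$\psi(G)\ge d+3$.
\item[(ii)] If $g\ge d+1$, then $M_{d,g}$ has an odd quadrangulation $G$ with
$\psi(G)=d+2$.
\end{description}
\end{thm}

We shall see that a local $(d+2)$-coloring of such a graph needs at least
$2d+3$ colors. With exactly this many, the threshold is exponential in $d$.

\begin{thm}\label{few}
Let $d\ge1$.
\begin{description}
\item[(i)] If $g<\binom{2d+1}{d}$, then no odd quadrangulation of $M_{d,g}$ has
a local $(d+2)$-coloring with at most $2d+3$ colors.
\item[(ii)] If $g\ge\binom{2d+1}{d}$, then some odd quadrangulation of
$M_{d,g}$ has such a coloring.
\end{description}
\end{thm}

Both halves of Theorem~\ref{main} are cases of more general statements. The
first concerns an arbitrary graph $G$ and its hom space $H(G)$; the terms are
recalled in Section~\ref{sec:hom}. We write $b_d(X)=\dim H^d(X;\2)$.

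\begin{thm}\label{betti}
Let $d\ge1$, and let $X$ be a $\2$-complex with $w(X)^{2d}\ne0$ that has a
$\2$-map to $H(G)$. If $b_d(X)<4d+4$, then $\psi(G)\ge d+3$.
\end{thm}

The case $X=\Sp^{2d}$ is the theorem of \cite{STV}. By
Theorem~\ref{main}(ii), the number $4d+4$ is best possible for every $d$.

\begin{thm}\label{handles}
Let $d\ge2$, and let $M$ be a $2d$-manifold with a class $w\in H^1(M;\2)$ such
that $w^{2d}\ne0$. If $g\ge d+1$, then the connected sum of $M$ with $g$ copies
of\/ $\Sp^d\times\Sp^d$ has an odd quadrangulation $G$ with $\psi(G)=d+2$.
\end{thm}

The source of the threshold is that the isotropic subspaces of a
$2r$-dimensional symplectic space form a complex of dimension $r-1$, a Tits
building. A local $(d+2)$-coloring gives a map into such a building that
separates antipodal points, with $4r\le b_d(X)$, and this forces $r-1\ge d$.
Conversely, while $r-1>d$, complexes of isotropic subspaces are connected
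enough to let us remove a handle from any example.

Section~\ref{sec:hom} translates the problem into one about deleted products.
Section~\ref{sec:symp} proves Theorems~\ref{betti} and \ref{main}(i); for
$d=1$ this is a short new proof of the bound $k\ge5$ in Theorem~\ref{mst}. The
constructions take more work. In Section~\ref{sec:obs} we reduce them to an
equation between cycles. Section~\ref{sec:iso} proves a connectivity result,
which is used in Section~\ref{sec:const} to solve this equation with $d+1$
terms. Theorem~\ref{few} is proved in Section~\ref{sec:few}, and
Section~\ref{sec:last} gives topological consequences. For $d=1$, parts (ii)
of Theorems~\ref{main} and \ref{few} are contained in Theorem~\ref{mst}, and we
do not reprove them.

\section{Hom spaces and deleted products}\label{sec:hom}

The material of this section is essentially known from \cite{STV,KS}. For
background see \cite{Mat}.

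A {\em $\2$-complex} is a finite cell complex $X$ with a free cellular
involution, always denoted by $\tau$. A {\em $\2$-map} is a continuous map
commuting with $\tau$. Let $w(X)\in H^1(X/\tau;\2)$ be the class of the double
cover $X\to X/\tau$. This class is natural. So if $w(X)^n\ne0$, then $X$ has no
$\2$-map to a $\2$-complex of dimension less than $n$.

A point of the {\em hom space} $H(G)$ is a pair of probability distributions on
$V(G)$ such that each vertex in the support of the first is adjacent to each
vertex in the support of the second. The involution exchanges the two
distributions.

Let $G$ be a quadrangulation of $M$ with class $w$, and let $X$ be the double
cover of $M$ given by $w$. We can paint the vertices of $X$ black and white,
with $x$ and $\tau x$ always painted differently, so that the black-white edges
are the lifts of the edges of $G$. The black and the white vertices of a facet
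span a complete bipartite subgraph of $G$. This defines a $\2$-map from $X$ to
the box complex of $G$ \cite{KS}, and hence a $\2$-map $X\to H(G)$ \cite{MZ}.

The {\em deleted product} of a simplicial complex $K$ is the union of the cells
$\sigma\times\sigma'$ of $K\times K$ for which $\sigma$ and $\sigma'$ have no
common vertex. Here $\tau$ exchanges the factors. Fix $d\ge1$. Let $K_m$ be the
$d$-skeleton of the simplex with vertices $0,1,\dots,m-1$, and let $D_m$ be its
deleted product. We allow $m=\infty$; a map from a compact space to $D_\infty$
has its image in some $D_m$ with $m$ finite.

\begin{lem}\label{tomap}
A local $(d+2)$-coloring of $G$ with at most $m$ colors gives a $\2$-map
$H(G)\to D_m$.
\end{lem}

\proof Push both distributions forward along the coloring. The new supports are
disjoint, as the coloring is proper. Each old support lies in the neighborhood
of a vertex, so each new support has at most $d+1$ elements. \qed

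\begin{lem}\label{toquad}
Let $X$ be the double cover of a manifold $M$ given by a class $w$. If there is
a $\2$-map $X\to D_m$, then $M$ has a quadrangulation with class $w$ that has a
local $(d+2)$-coloring with at most $m$ colors.
\end{lem}

\proof The map has the form $x\mapsto(f(x),f(\tau x))$. Triangulate $M$ so
finely that every barycentric coordinate of $f$ varies by less than $1/(d+1)$
on every simplex of $X$. Paint one vertex of each pair $\{x,\tau x\}$ black and
the other white. If all vertices of a facet are painted alike, subdivide it by
a new interior vertex painted the other way, and do the same symmetrically in
the antipodal facet. The black-white edges now project to a quadrangulation $G$
with class $w$.

Identify the vertices of $G$ with their black lifts. Color $x$ by a vertex of
$K_m$ at which $f(x)$ has coordinate at least $1/(d+1)$. A neighbor $y$ of $x$
in $G$ shares a simplex of $X$ with $\tau x$, so the color of $y$ is in the
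support of $f(\tau x)$. This support has at most $d+1$ elements and does not
contain the color of $x$. \qed

\medskip

We shall use one explicit ball in $K_m\times K_m$. For $x\in\mathbb R^{2d+1}$
let $x^+$ and $x^-$ be its positive and negative parts, so $x=x^+-x^-$, and let
$|\cdot|$ be the $\ell_1$-norm. The median of the coordinates of $x$ is $0$
exactly when $x^+$ and $x^-$ both have at most $d$ non-zero entries. Projection
along $(1,\dots,1)$ is an odd, positively homogeneous homeomorphism from the
set of these vectors to $\mathbb R^{2d}$. Therefore
$$B=\{x:\ x\hbox{ has median }0,\ |x^+|\le1,\ |x^-|\le1\}$$
is a $2d$-ball, on which $x\mapsto-x$ is the usual antipodal map. In
barycentric coordinates,
$$x\mapsto\big((1-|x^+|,\,x^+),\ (1-|x^-|,\,x^-)\big)$$
embeds $B$ equivariantly in $K_{2d+2}\times K_{2d+2}$. We identify $B$ with its
image. This is the union of the $2d$-cells $\sigma\times\sigma'$ with
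$\sigma\cap\sigma'=\{0\}$. Its boundary $\partial B\cong\Sp^{2d-1}$ lies in
$D_{2d+2}$.

\medskip

{\em Remark 1.} Let $G$ be an odd quadrangulation of an $n$-manifold $M$. If
$\psi(G)\le d+2$, then Lemma~\ref{tomap} gives $n\le\dim D_m\le2d$. Hence
$\psi(G)\ge n/2+2$. On the other hand, if $n\le2d-1$, then the double cover has
a $\2$-map to $\Sp^{2d-1}\cong\partial B$. By Lemma~\ref{toquad}, some odd
quadrangulation of $M$ is then locally $(d+2)$-colorable. These are the general
bounds quoted in the introduction. They also show that the value $d+3$ in
Theorem~\ref{main}(i) is attained. \hfill$\Diamond$

\section{Symplectic spaces}\label{sec:symp}

In this section all coefficients are in $\2$. Let $X$ be a $\2$-complex with
$w(X)^{2d}\ne0$, and let $F:X\to D_m$ be a $\2$-map, with $m$ finite. We
associate a matrix with $F$ and estimate its rank from both sides.

Choose $\xi\in H_{2d}(X/\tau)$ on which $w(X)^{2d}$ is non-zero, and let
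$\tilde\xi\in H_{2d}(X)$ be its transfer (the full preimage of a representing
cycle). As $D_m$ has no cells of dimension above $2d$, the class $F_*\tilde\xi$
is a cellular cycle
$$F_*\tilde\xi=\sum_{\sigma,\sigma'}A_{\sigma\sigma'}\,\sigma\times\sigma',$$
where $\sigma$ and $\sigma'$ run over the $d$-faces of $K_m$. We have
$A_{\sigma\sigma'}=0$ whenever $\sigma\cap\sigma'\ne\emptyset$. This cycle is
the transfer of the image of $\xi$ in $D_m/\tau$. So the matrix $A$ is
symmetric. Moreover, if $D_A$ denotes the union of the closed cells with
$A_{\sigma\sigma'}=1$, then $D_A/\tau$ carries the image of $\xi$, and hence
\begin{equation}\label{wA}
w(D_A)^{2d}\ne0.
\end{equation}

\begin{lem}\label{upper}
$b_d(X)\ge2\rank A$.
\end{lem}

\proof Every $d$-cochain of $K_m$ is a cocycle. To a pair $(u,u')$ of
$d$-cochains assign the class $F^*(u\times1+1\times u')\in H^d(X)$. Products of
two classes from the same factor vanish, since $H^{2d}(K_m)=0$. So the cup
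product of the classes assigned to $(u,u')$ and $(v,v')$ takes the value
$u^TAv'+v^TAu'$ on $\tilde\xi$. This bilinear form has rank $2\rank A$, and it
factors through $H^d(X)$. \qed

\medskip

In the next proof sets of vectors are replaced by their spans. Alishahi and
Meunier \cite{AM} used this device for orthogonal representations of graphs.

\begin{lem}\label{lower}
$\rank A\ge2d+2$.
\end{lem}

\proof The matrix $A$ is symmetric with zero diagonal, so it defines an
alternating form. Dividing by the radical, we get a symplectic space $V$ of
dimension $2r=\rank A$ and vectors $z_\sigma\in V$ with
$A_{\sigma\sigma'}=\ip{z_\sigma}{z_{\sigma'}}$. Let $T$ be the order complex of
the non-zero isotropic subspaces of $V$, that is, of those on which the form
vanishes identically. They have dimension at most $r$, so $\dim T=r-1$.

Let $K$ be the union of the $d$-faces $\sigma$ with $z_\sigma\ne0$. For a
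non-empty face $\rho$ of $K$ let $L(\rho)$ be the span of the vectors
$z_\sigma$ with $\sigma\supseteq\rho$. It is non-zero. It is also isotropic,
because any two faces containing $\rho$ intersect. The assignment
$\rho\mapsto L(\rho)$ reverses inclusions, so it defines a simplicial map
$\varphi$ from the barycentric subdivision of $K$ to $T$.

Every vertex of $\varphi(\sigma)$ is a subspace containing $z_\sigma$. If
$A_{\sigma\sigma'}=1$, then no isotropic subspace contains both $z_\sigma$ and
$z_{\sigma'}$, so $\varphi(\sigma)$ and $\varphi(\sigma')$ have no common
vertex. Thus $\varphi\times\varphi$ is a $\2$-map from $D_A$ to the deleted
product of $T$, whose dimension is at most $2r-2$. By (\ref{wA}) we have
$2r-2\ge2d$. \qed

\bigskip
\noindent{\bf Proof of Theorems~\ref{betti} and \ref{main}(i):}
If $\psi(G)\le d+2$, then Lemma~\ref{tomap} provides a $\2$-map $F:X\to D_m$.
Lemmas~\ref{upper} and \ref{lower} give $b_d(X)\ge4d+4$. This is
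Theorem~\ref{betti}.

Now let $X$ be the double cover belonging to an odd quadrangulation of
$M_{d,g}$. It is connected, and $b_d(X)=4g$. For $d=1$ this follows from the
Euler characteristic. For $d\ge2$ it holds because $X$ is the universal cover,
the connected sum of $2g$ copies of $\Sp^d\times\Sp^d$. So Theorem~\ref{betti}
applies when $g\le d$. \qed

\section{Adding handles}\label{sec:obs}

From now on $d\ge2$, unless stated otherwise, and homology has integer
coefficients. In this section $m=2d+3$ or $m=\infty$, and we write $K=K_m$ and
$D=D_m$. Orient the faces of $K$, let $C$ be the group of $d$-cycles of $K$,
and put
$$\Gamma=H_{2d}(K\times K,D).$$
As $2d$ is the top dimension, an element of $\Gamma$ is a relative chain. We
regard it as an integer matrix that has entries only at the pairs of {\em
intersecting} $d$-faces. The natural map from $H_{2d}(K\times K)=C\otimes C$ to
$\Gamma$ forgets the entries at the disjoint pairs. We denote the image of
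$a\otimes b$ by the same symbol.

\begin{lem}\label{conn}
The map $C\otimes C\to\Gamma$ is onto. The pair $(K\times K,D)$ is
$(2d-1)$-connected, and the Hurewicz map $\pi_{2d}(K\times K,D)\to\Gamma$ is an
isomorphism.
\end{lem}

\proof The tensor square of the augmented chain complex of $K$ has a basis of
elements $P\otimes Q$, of degree $|P|+|Q|-2$, where $P$ and $Q$ are possibly
empty sets of at most $d+1$ vertices. Its homology is $C\otimes C$, in degree
$2d$. Let $J$ be the subcomplex spanned by the disjoint pairs. The quotient by
$J$ is the chain complex of $(K\times K,D)$.

We claim that $J$ also has homology only in degree $2d$. For $m=2d+3$ it is, up
to a shift by one, the augmented chain complex of the $\ell_1$-unit vectors of
median $0$ in $\mathbb R^{2d+3}$, and these form a $(2d+1)$-sphere. For
$m=\infty$, filter $J$ by $|P|$. For fixed $P$, the homology in the second
factor is the group $C_P$ of $d$-cycles avoiding $P$, and it sits at
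$|Q|=d+1$. So the homology of $J$ is that of the complex
$\bigoplus_P P\otimes C_P$. A cycle of this complex with $|P|\le d$ involves
finitely many vertices. It bounds the chain obtained by adding one unused
vertex to every $P$. This proves the claim.

By the long exact sequence, $C\otimes C\to\Gamma$ is onto and
$H_i(K\times K,D)=0$ for $i<2d$. Since $d\ge2$, the space $K\times K$ is simply
connected. So is $D$, because it has the same $2$-skeleton as the deleted
product of the full simplex, which is $\Sp^{m-2}$. The relative Hurewicz
theorem gives the rest. \qed

\medskip

For elements of $\Gamma$ let $\equiv$ denote congruence modulo
$(1+\tau)\Gamma$. Put $\ve=(-1)^{d+1}$. Then
$\tau(a\otimes b)=-\ve\,b\otimes a$, so
\begin{equation}\label{swap}
a\otimes b\equiv\ve\,b\otimes a.
\end{equation}
Let $\theta\in\Gamma$ be the class of the ball $B$, with either orientation.
The antipodal map preserves the orientation of a ball of even dimension. Hence
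$\tau\theta=\theta$, and therefore $2\theta\equiv0$. The entries of $\theta$
satisfy
\begin{equation}\label{theta}
\theta_{\sigma\sigma'}+\ve\,\theta_{\sigma'\sigma}=0\qquad\hbox{and}\qquad
\theta_{\sigma\sigma}=0.
\end{equation}

\begin{lem}\label{realize}
Suppose that $\theta\equiv\sum_{i=1}^g a_i\otimes b_i$ with $a_i,b_i\in C$. Let
$M$ be a $2d$-manifold with a class $w\in H^1(M;\2)$ such that $w^{2d}\ne0$.
Then the connected sum of $M$ with $g$ copies of\/ $\Sp^d\times\Sp^d$ has an
odd quadrangulation that has a local $(d+2)$-coloring with at most $m$ colors.
\end{lem}

\proof Let $W$ be the connected sum of the ball $B$ with $g$ copies of
$\Sp^d\times\Sp^d$, formed in the interior of $B$. We first find a map $W\to D$
whose restriction to $\partial W=\Sp^{2d-1}$ is a $\2$-map.

As $K$ is $(d-1)$-connected, $a_i$ and $b_i$ are represented by maps
$\Sp^d\to K$. Their product is a map $\Sp^d\times\Sp^d\to K\times K$ of class
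$a_i\otimes b_i$. Combining these maps with the inclusion of $B$, we get a map
$(W,\partial W)\to(K\times K,D)$ of class
$\theta+\sum a_i\otimes b_i\equiv2\theta\equiv0$. Write this class as
$\gamma+\tau\gamma$.

Choose a small disk in $\partial W$. By Lemma~\ref{conn}, the map on this disk
has a homotopy in $K\times K$ that is fixed on the boundary of the disk, ends
in $D$, and has a track of class $-\gamma$. Perform this homotopy, and the
symmetric one on the antipodal disk. The second track has class $-\tau\gamma$,
because the antipodal map preserves the orientation of $\Sp^{2d-1}$. Attach the
whole homotopy to $W$ as a collar. We obtain a map
$(W,\partial W)\to(K\times K,D)$ of class $0$ that is still equivariant on
$\partial W$.

Take a cell structure on $W$ with a single $2d$-cell. By Lemma~\ref{conn} we
can push the other cells into $D$, keeping $\partial W$ fixed. The $2d$-cell
then represents $0$ in $\pi_{2d}(K\times K,D)\cong\Gamma$, so it can be pushed
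into $D$ as well. This gives the required map $W\to D$.

Let $X$ be the double cover of $M$ given by $w$. The odd maps
$X\to\mathbb R^{2d}$ are the sections of an orientable vector bundle over $M$.
Its Euler class is torsion, as it vanishes on $X$, and its reduction modulo $2$
is $w^{2d}\ne0$. So $M$ is non-orientable, and a generic section has an odd
number of zeros. Moving a zero around an orientation reversing loop changes its
sign, so any two zeros can be cancelled. Take a section with a single,
non-degenerate zero.

Remove from $X$ small balls around the two lifts of this zero. On the rest, the
normalized section is a $\2$-map to $\Sp^{2d-1}=\partial W$, and it identifies
each of the two boundary spheres with $\partial W$. Compose it with the
$\2$-map $\partial W\to D$. Glue $W$ into one hole, with the map found above,
and glue a symmetric copy into the other. The result is a $\2$-map to $D$ from
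a double cover of the connected sum. The class of this cover is the pullback of
$w$ under the map collapsing the handles, so its $2d$th power is non-zero. Now
apply Lemma~\ref{toquad}. \qed

\medskip

By Lemma~\ref{conn}, the hypothesis of Lemma~\ref{realize} holds for some $g$.
It remains to bring $g$ down to $d+1$.

\section{Isotropic summands}\label{sec:iso}

This section is independent of the preceding ones. Its aim is
Lemma~\ref{spherical}. The proof follows the pattern of the Solomon--Tits
theorem and uses the poset methods of Quillen \cite{Q}. Related posets over
finite fields were studied by Lusztig \cite{L} and Okay \cite{O}. We cannot
work over a field, since we need integral cycles and $\theta$ is only detected
modulo $2$. So we use the ring $R$ of rational numbers with odd denominator.

For a free $R$-module $E$, a bar denotes reduction to $\bar E=E/2E$. A vector
$x$ is {\em primitive} if $\bar x\ne0$. A {\em summand\/} is a direct summand.
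A set of vectors is a basis of a summand if and only if their reductions are
linearly independent. Intersections of summands are summands.

A poset or complex is {\em $k$-acyclic} if its reduced homology vanishes in
degrees at most $k$. So $(-1)$-acyclic means non-empty, and $(-2)$-acyclic is
no condition. The join of an $a$-acyclic and a $b$-acyclic complex is
$(a+b+2)$-acyclic. The independent sets of a matroid of rank $r$ form an
$(r-2)$-acyclic complex \cite{Bj}; for an infinite ground set this follows by
taking a direct limit.

We shall build posets by adding finitely many antichains in turn. The {\em
link} of a new element consists of the elements already present that are
comparable to it. It is the join of its {\em lower} and {\em upper} parts.
Adding the element attaches a cone over its link. Hence, if all links are
$(k-1)$-acyclic, then the reduced homology of the initial poset maps onto that
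of the final one in degrees at most $k$.

\begin{lem}\label{linear}
Let $L$ be a free $R$-module of rank $j\ge1$, and let $S\ne L$ be a submodule.
The summands $L'\not\subseteq S$ of $L$ that satisfy any fixed one of the
following conditions form a $(j-3)$-acyclic poset.
\begin{description}
\item[(a)] $L'\ne L$.
\item[(b)] $\bar x\notin\bar L'$, for a given primitive $x\in L$.
\item[(c)] $L'\subseteq L^\circ$, for a given submodule
$L^\circ\not\subseteq S$ of index $2$ in $L$.
\end{description}
\end{lem}

\proof We use induction on $j$; there is nothing to prove for $j=1$. Let $P$ be
the poset. Let $I$ be the poset of those sets of vectors outside $S$ that are
bases of members of $P$. These are the non-empty independent sets of a matroid.
In case (a) its ground set is $L\setminus S$, and it is given by independence
in $\bar L$, truncated at rank $j-1$. In case (b) it is given by independence
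in $\bar L/\langle\bar x\rangle$. In case (c) its ground set is
$L^\circ\setminus S$, and it is given by independence in $\bar L$.

A module is generated by the complement of any proper submodule. So the matroid
has rank $j-1$ in each case, and $I$ is $(j-3)$-acyclic. For the same reason,
its restriction to a member of $P$ of rank $i$ has rank $i$.

Order the disjoint union of $I$ and $P$ by inclusion. It deformation retracts
to $P$, by sending each set to its span. Build this union from $I$ by adding
the members of $P$ in order of decreasing rank. If $L'$ has rank $i$, then the
lower part of its link is $(i-2)$-acyclic, by the last paragraph. The upper
part is a poset of the same kind as $P$ for the module $L/L'$ and the submodule
$0$. It is $(j-i-3)$-acyclic by induction. So all links are $(j-3)$-acyclic,
and the lemma follows. \qed

\medskip

Fix $\ve=\pm1$. Let $E_k$ be the free $R$-module with basis
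$e_1,f_1,\dots,e_k,f_k$. Let $\lambda$ be the bilinear form with
$\lambda(e_i,f_i)=1$ that vanishes on all other ordered pairs of basis vectors.
Put
$$\ip xy=\lambda(x,y)+\ve\lambda(y,x),\qquad
q(x)=\lambda(x,x)\ \hbox{ modulo }(1-\ve)R.$$
The form $\ip\cdot\cdot$ is unimodular, and $q(x+y)=q(x)+q(y)+\ip xy$ modulo
$(1-\ve)R$. A vector $x$ is {\em singular} if $q(x)=0$. A summand $L$ is {\em
isotropic} if $\ip LL=0$. The singular vectors of an isotropic summand $L$ form
a submodule $L^\circ$. It equals $L$ if $\ve=1$, and has index at most $2$ if
$\ve=-1$. We call $L$ {\em singular} if it is isotropic and $L^\circ=L$.

If $L$ is a singular summand of rank $j$, then $L^\perp/L$, with the induced
$\ip\cdot\cdot$ and $q$, is isomorphic to $E_{k-j}$. Indeed, it is unimodular.
If $j<k$, it has a primitive singular vector $x$ by Witt's theorem, applied
over $\mathbb Q$ for $\ve=1$ and over $\2$ for $\ve=-1$. Choose $y$ with
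$\ip xy=1$, make $y$ singular by subtracting a multiple of $x$, split off
$Rx+Ry$, and repeat.

For a submodule $S$ of $E_k$, let $\Delta_S$ be the poset of singular summands
not contained in $S$. For a primitive vector $v$ and an integer $s\ge1$ put
$$\Delta_S^v=\{L\in\Delta_S:\bar v\notin\bar L\},\qquad
S(v,s)=\{x\in E_k:\ip xv\in2^sR\}.$$

\begin{lem}\label{singular}
Let $k\ge1$, let $v\in E_k$ be primitive, and let $S=0$ or $S=S(v,s)$. Then
$\Delta_S$ and $\Delta_S^v$ are $(k-2)$-acyclic.
\end{lem}

\proof We use induction on $k$. Call the addition of a summand of rank $j$ {\em
harmless} if the lower part of its link is $(j-3)$-acyclic and the upper part
is $(k-j-2)$-acyclic. The link is then $(k-3)$-acyclic. So harmless additions
induce surjections on reduced homology in degrees at most $k-2$.

\smallskip
{\em Step 1. For any primitive $x$, one obtains $\Delta_S$ from $\Delta_S^x$ by
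harmless additions.} Add the summands $L\in\Delta_S$ with $\bar x\in\bar L$ in
order of decreasing rank. The lower part of the link of $L$ is a poset as in
Lemma~\ref{linear}(b). The upper part consists of all singular summands above
$L$. This is the poset $\Delta_0$ of $L^\perp/L$, to which the induction
hypothesis applies. (If $L$ has rank $k$, there is no condition on it.)

\smallskip
{\em Step 2. The poset $U=\Delta_{S(v,1)}$ is $(k-2)$-acyclic.} A singular
summand is in $U$ if and only if it contains a vector $y$ with $\ip yv=1$.
Choose a singular $x_0$ with $\ip{x_0}v=1$; a multiple of a basis vector will
do. Then $Rx_0\in U$, so $U$ is non-empty. Put $x_1=x_0+v$, and let
$$U'=\{L\in U:\ \bar x_0,\bar x_1\notin\bar L\}.$$
As $\ip{x_0}{x_1}=1$, no $\bar L$ contains both $\bar x_0$ and $\bar x_1$. So
Step~1 can be carried out for the two vectors at once, with the same links, and
$U$ is obtained from $U'$ by harmless additions.

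Call $L\in U'$ {\em good\/} if $L\cap x_0^\perp\in U$, and {\em bad\/}
otherwise. For good $L$ we have
$$L\ \supseteq\ L\cap x_0^\perp\ \subseteq\ (L\cap x_0^\perp)+Rx_0\
\supseteq\ Rx_0.$$
All four terms are in $U$; the third is a summand because
$\bar x_0\notin\bar L$. They depend monotonically on $L$. Hence the inclusion
of the good summands into $U$ is null-homotopic. It therefore suffices to show
that adding the bad summands to the good ones, in order of increasing rank, is
harmless.

Let $L$ be bad. Every member of $U$ below $L$ is in $U'$ and is bad, so the
lower part of the link is a poset as in Lemma~\ref{linear}(a). The upper part
consists of the good summands above $L$. To describe them, choose $y\in L$ with
$\ip yv=1$ and put
$$t=\ip y{x_0},\qquad v'=x_0-tv.$$
Here $t\ne0$, since $L$ is bad. Let $tR=2^aR$. Consider a singular summand
$L'\supseteq L$. Its vectors that pair to $1$ with $v$ are the vectors $y+z$
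with $z\in L'\cap v^\perp$, and for these
$$\ip{y+z}{x_0}=t+\ip z{v'}.$$
Since $\ip y{v'}=0$, the values $\ip z{v'}$ fill the ideal $\ip{L'}{v'}$.
Consequently
$$L'\cap x_0^\perp\in U\quad\Longleftrightarrow\quad t\in\ip{L'}{v'}
\quad\Longleftrightarrow\quad\ip{L'}{v'}\not\subseteq2^{a+1}R.$$
In particular $\ip L{v'}\subseteq2^{a+1}R$. By unimodularity there is a vector
$v''\in L^\perp$ congruent to $v'$ modulo $2^{a+1}E_k$.

Now $\bar v''$ is one of $\bar x_0$ and $\bar x_1$. So it is not in $\bar L$,
and $v''$ is primitive in $L^\perp/L$. The other one of $\bar x_0$ and
$\bar x_1$ is $\bar v''+\bar v$. It pairs to $1$ with $\bar y$, so it cannot be
in $\bar L'$. We conclude that $L'$ is good if and only if
$\bar v''\notin\bar L'$ and $\ip{L'}{v''}\not\subseteq2^{a+1}R$. The upper part
of the link is thus the poset $\Delta^{v''}_{S(v'',a+1)}$ of $L^\perp/L$. By
induction, the addition of $L$ is harmless.

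\smallskip
{\em Step 3. One obtains $\Delta_S^v$ from $U$ by harmless additions.} Note
that $U\subseteq\Delta_S^v$. Add the remaining members $L$ of $\Delta_S^v$ in
order of increasing rank. The lower part of the link of $L$ is a poset as in
Lemma~\ref{linear}(a). We have $\ip Lv\subseteq2R$ and $\bar v\notin\bar L$. So
there is a vector $v''\in L^\perp$ with $\bar v''=\bar v$, and it is primitive
in $L^\perp/L$. The upper part of the link consists of the members of $U$ above
$L$. This is the poset $\Delta_{S(v'',1)}$ of $L^\perp/L$, and induction
applies.

\smallskip
By Steps~2 and 3, $\Delta_S^v$ is $(k-2)$-acyclic. By Step~1, so is $\Delta_S$.
\qed

\begin{lem}\label{spherical}
Let $v\in E_k$ be primitive and $s\ge1$. The poset $P_s$ of isotropic summands
$L$ of $E_k$ with $\ip{L^\circ}v\not\subseteq2^sR$ is $(k-2)$-acyclic.
\end{lem}

\proof The singular members of $P_s$ form $\Delta_{S(v,s)}$. For $\ve=1$ there
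are no others. For $\ve=-1$, add the others in order of decreasing rank. Let
$L$ be one of them, of rank $j$. The lower part of its link is a poset as in
Lemma~\ref{linear}(c). The upper part consists of all isotropic summands above
$L$. They correspond to the non-zero isotropic subspaces of the rational
symplectic space $(L^\perp/L)\otimes\mathbb Q$, which form a $(k-j-2)$-acyclic
poset by the Solomon--Tits theorem \cite{AB}. So these additions are harmless.
\qed

\section{Constructions}\label{sec:const}

We return to the setting of Section~\ref{sec:obs}, with $m=\infty$ and
$\ve=(-1)^{d+1}$. For the moment we allow coefficients in $R$ in $C$, in
$\Gamma$ and in the relation $\equiv$.

A list $a_1,b_1,\dots,a_k,b_k$ of $d$-cycles is the same as a single $d$-cycle
with coefficients in $E_k$, namely
$$Z=\sum_{i=1}^k(a_ie_i+b_if_i)=\sum_\sigma z_\sigma\,\sigma,\qquad
z_\sigma\in E_k.$$
Put $[Z]=\sum a_i\otimes b_i$. The entry of $[Z]$ at $(\sigma,\sigma')$ is
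$\lambda(z_\sigma,z_{\sigma'})$. Call $Z$ {\em admissible} if every $z_\sigma$
is singular and $\ip{z_\sigma}{z_{\sigma'}}=0$ whenever $\sigma$ and $\sigma'$
intersect. The next lemma removes one handle.

\begin{lem}\label{reduce}
Let $k\ge d+2$. For every admissible cycle $Z$ with coefficients in $E_k$ there
is an admissible cycle $Z'$ with coefficients in $E_{k-1}$ such that
$[Z']\equiv[Z]$.
\end{lem}

\proof We label each vertex $x$ of $K$ with an isotropic summand $L_x$ of
$E_k$. If $x$ is in the support of $Z$, let $L_x$ be the smallest summand
containing all $z_\sigma$ with $x\in\sigma$. It is isotropic because $Z$ is
admissible. Infinitely many vertices remain, and there are countably many
isotropic summands. So we can label the remaining vertices in such a way that
every isotropic summand occurs.

For any finite non-empty set $\rho$ of vertices put
$L_\rho=\bigcap_{x\in\rho}L_x$. Consider the chains of the full simplex on the
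vertices of $K$ in which the coefficient of each $\rho$ lies in $L_\rho^\circ$.
They form a chain complex $\mathcal C$. It contains $Z$, and all its $d$-cycles
are admissible cycles of $K$.

We first show that $d$-cycles homologous in $\mathcal C$ have congruent
classes. Let $Z_1=\sum z_\sigma\sigma$ and $Z_2=\sum u_\sigma\sigma$ be any two
$d$-cycles of $\mathcal C$. By (\ref{swap}), the difference
$[Z_1+Z_2]-[Z_1]-[Z_2]$ is congruent to the element with entries
$$\lambda(z_\sigma,u_{\sigma'})+\ve\lambda(u_{\sigma'},z_\sigma)
=\ip{z_\sigma}{u_{\sigma'}}.$$
If $\sigma$ and $\sigma'$ share a vertex $x$, then both vectors lie in $L_x$
and the entry is zero. Hence $[Z_1+Z_2]\equiv[Z_1]+[Z_2]$. Every boundary in
$\mathcal C$ is a sum of cycles $z\,\partial\rho$, where $\rho$ is a
$(d+1)$-simplex and $z$ is singular. For these,
$[z\,\partial\rho]=\lambda(z,z)\,\partial\rho\otimes\partial\rho\equiv0$ by
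(\ref{swap}), because $\lambda(z,z)\in(1-\ve)R$. This proves the claim.

Now let $v=f_k$, so that $\ip xv$ is the $e_k$-coordinate of $x$. Applying
$\ip\cdot v$ to the coefficients maps $\mathcal C$ onto a chain complex
$\mathcal A$ of chains with coefficients in $R$. We show that
$H_d(\mathcal A)=0$.

Let $N_s$ be the simplicial complex of the sets $\rho$ with $L_\rho\in P_s$,
where $P_s$ is as in Lemma~\ref{spherical}. The map $\rho\mapsto L_\rho$
reverses inclusions. For $L\in P_s$, the faces $\rho$ with $L_\rho\supseteq L$
are all the faces of a non-empty simplex. By Quillen's fiber lemma \cite{Q},
$N_s$ is homotopy equivalent to $P_s$. As $k-2\ge d$, every $N_s$ is
$d$-acyclic.

We have $N_1\subseteq N_2\subseteq\cdots$. The ideal $\ip{L_\rho^\circ}v$ is
$2^{s-1}R$ if $s$ is the least index with $\rho\in N_s$, and it is zero if
there is no such index. Therefore $\mathcal A$ is the union of the increasing
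sequence of complexes
$$\mathcal A_t=\sum_{s=1}^t2^{s-1}C_*(N_s;R).$$
Here $\mathcal A_1=C_*(N_1;R)$ and
$\mathcal A_t/\mathcal A_{t-1}\cong C_*(N_t,N_{t-1};R)$. None of these has
homology in degree $d$. So $H_d(\mathcal A_t)=0$ for all $t$, and
$H_d(\mathcal A)=0$.

The image of $Z$ in $\mathcal A$ is thus the boundary of a $(d+1)$-chain. Lift
this chain to a chain $Y$ of $\mathcal C$. The cycle $Z-\partial Y$ is
admissible, its class is congruent to $[Z]$, and all its coefficients have
$e_k$-coordinate zero. Deleting the $f_k$-coordinates as well changes no value
of $\lambda$ between two coefficients. This gives $Z'$. \qed

\bigskip
\noindent{\bf Proof of Theorems~\ref{handles} and \ref{main}(ii):}
By Lemma~\ref{conn} we have $\theta=[Z]$ for a cycle $Z$ with coefficients in
some $E_k$, and we may assume $k\ge d+1$. By (\ref{theta}), $Z$ is admissible.
Repeated use of Lemma~\ref{reduce} gives
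$$\theta=\sum_{i=1}^{d+1}a_i\otimes b_i+(1+\tau)\gamma,$$
where $a_i$, $b_i$ and $\gamma$ have coefficients in $R$. Let $t$ be an odd
common denominator of these coefficients. Multiplying by $t^2$, we get the
congruence $t^2\theta\equiv\sum(ta_i)\otimes(tb_i)$ over the integers. Since
$2\theta\equiv0$, we have $t^2\theta\equiv\theta$.

Adding zero terms if necessary, we can now apply Lemma~\ref{realize} with any
$g\ge d+1$. It gives an odd quadrangulation with $\psi(G)\le d+2$, and equality
holds by Remark~1. This proves Theorem~\ref{handles}. The case $M=\RP^{2d}$ is
Theorem~\ref{main}(ii) for $d\ge2$. \qed

\section{Local colorings with $2d+3$ colors}\label{sec:few}

In this section $m=2d+3$. With so few vertices, the matrix $A$ of
Section~\ref{sec:symp} is uniquely determined.

\bigskip
\noindent{\bf Proof of Theorem~\ref{few}(i):}
Here we allow $d=1$. Suppose that an odd quadrangulation of $M_{d,g}$ has a
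local $(d+2)$-coloring with at most $2d+3$ colors. We obtain a $\2$-map
$X\to D_{2d+3}$ and a matrix $A$, which is non-zero by (\ref{wA}).

Let $\sigma$ be a $d$-face. Exactly $d+2$ vertices lie outside it. So two
distinct $d$-faces $\sigma'$ and $\sigma''$ disjoint from $\sigma$ meet in a
$(d-1)$-face $\rho$, and $\sigma\times\sigma'$ and $\sigma\times\sigma''$ are
the only $2d$-cells of $D_{2d+3}$ containing $\sigma\times\rho$. Since $A$ is a
cycle, $A_{\sigma\sigma'}=A_{\sigma\sigma''}$. The matrix $A$ is symmetric and
the Kneser graph $\mathrm{KG}(2d+3,d+1)$ is connected. Hence
$A_{\sigma\sigma'}=1$ for all disjoint pairs. In particular, all $2d+3$ colors
must be used.

The rows and columns of the $d$-faces avoiding a fixed vertex form a
permutation matrix. So $\rank A\ge\binom{2d+2}{d+1}=2\binom{2d+1}{d}$. By
Lemma~\ref{upper} we get $4g=b_d(X)\ge4\binom{2d+1}{d}$. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{few}(ii):}
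Let $d\ge2$, and let $x$ be the vertex of $K_{2d+3}$ that the ball $B$ does not
use. Let $p$ be the map that restricts a $d$-cycle to the faces containing $x$.
Its kernel $C_0$ is the group of $d$-cycles of $K_{2d+2}$. This is a direct
summand of $C$, of rank $\binom{2d+1}{d+1}=\binom{2d+1}{d}$.

By Lemma~\ref{conn}, $\theta$ is the image of some $\Theta\in C\otimes C$. Two
faces containing $x$ intersect, so $\Theta$ and $\theta$ have the same entry at
such a pair, namely $0$. Thus $(p\otimes p)\Theta=0$, which means that
$\Theta\in C_0\otimes C+C\otimes C_0$. By (\ref{swap}), $\theta$ is congruent
to an element of $C_0\otimes C$. Expanding in a basis of $C_0$, we write this
element as a sum of $\binom{2d+1}{d}$ terms $a_i\otimes b_i$. Now apply
Lemma~\ref{realize} with $M=\RP^{2d}$. \qed

\section{Concluding remarks}\label{sec:last}

Our main result has a purely topological form. A theorem of \v S\v cepin
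\cite{Sc} says that every map from $\Sp^{2d}$ to a $d$-dimensional complex
identifies two antipodal points; see also \cite{IJ,J,STV}. Let $X_{d,g}$ be the
orientation double cover of $M_{d,g}$. It is the sphere $\Sp^{2d}$ with $g$
antipodal pairs of handles.

\begin{thm}\label{bu}
Let $d\ge1$. Every continuous map $f$ from $X_{d,g}$ to a $d$-dimensional
simplicial complex has a point with $f(x)=f(\tau x)$ if and only if $g\le d$.
\end{thm}

\proof Suppose that $f$ has no such point. By compactness we may assume that
the target is finite and so finely subdivided that $f(x)$ and $f(\tau x)$
always lie in disjoint faces. Then $x\mapsto(f(x),f(\tau x))$ is a $\2$-map to
some $D_m$. Lemmas~\ref{upper} and \ref{lower} give $g\ge d+1$.

Conversely, let $g\ge d+1$. It suffices to find a $\2$-map $X_{d,g}\to D_m$ and
take its first coordinate. For $d\ge2$ we get one from Theorem~\ref{main}(ii)
and Lemma~\ref{tomap}. For $d=1$, use the example of genus five in \cite{MST}
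and collapse the remaining handles. As shown in Section~8 of that paper, the
odd cycles of this example are the one-sided ones, so its double cover is
$X_{1,2}$. \qed

\medskip

The proof of Theorem~\ref{main}(ii) uses new colors each time a handle is
removed, and we have not estimated their number. For $d=1$ six colors suffice
\cite{MST}. We do not know how quickly the threshold falls from
$\binom{2d+1}{d}$ to $d+1$ as more colors are allowed.

Lemma~\ref{lower} also bears on embeddings. The van Kampen obstruction modulo
$2$ to embedding a finite $d$-complex $K$ in $\mathbb R^{2d}$ is the class
$w^{2d}$ of its deleted product. If it is non-zero, we may take this deleted
product as $X$ in Section~\ref{sec:symp}. The rows of $A$ are then $d$-cycles
of $K$, so $b_d(K)\ge\rank A\ge2d+2$. For $d=1$ this is the fact that the cycle
space of a non-planar graph has dimension at least four, with equality for
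$K_{3,3}$. Our construction gives a matrix $A$ of rank $2d+2$ for every $d$,
but the complex carrying it may have further cycles.

\begin{quest}
Is there, for every $d$, a $d$-dimensional complex $K$ with $b_d(K)=2d+2$ whose
van Kampen obstruction modulo $2$ is non-zero?
\end{quest}

\end{document}
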